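# The Secrecy Capacity of Massive MIMO with an Active Eavesdropper

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a time-division duplex massive multiple-input multiple-output (MIMO) system with correlated fading, in which a multi-antenna eavesdropper contaminates the pilot of a user. We determine the secrecy capacity of the attacked link within a gap that depends only on the downlink signal-to-noise ratio (SNR) and on the spectral norms of the correlation matrices. The result holds for all numbers of antennas and all attack powers, and the converse covers arbitrary nonlinear and stochastic encoders. Under regularity conditions, the capacity is $\log(1+\Delta^2/N_e)+O(1)$, where $N_e$ is the number of eavesdropper antennas and $\Delta$ is the Frobenius distance from the user's correlation matrix to the multiples of the eavesdropper's. We also give a multi-cell multi-user design whose secrecy rates grow logarithmically with the array size. For a single-antenna eavesdropper, we find the capacity up to a vanishing error.

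## I. Introduction

A massive MIMO base station (BS) learns its downlink channels from uplink pilots [2]. An eavesdropper who repeats a user's pilot therefore attracts part of that user's beam [3].

Wu, Schober, Ng, Xiao, and Caire [1] analyzed this pilot contamination attack in multi-cell systems with correlated fading. Their main result [1, Theorem 2] is an asymptotic achievable secrecy rate for matched filter precoding with artificial noise (MF-AN), a design studied for passive eavesdroppers in [4]. This rate saturates when the attack gives the eavesdropper a full array gain. They also showed that the attack is harmless if the correlation matrices of the users and the eavesdropper are orthogonal [1, Theorem 4]. This led to a null space (NS) design, which needs a rank-deficient eavesdropper correlation matrix. No converse was given.

Other defenses change the training protocol. Basciftci, Koksal, and Ashikhmin [5] showed that, in i.i.d. fading, the attack removes the logarithmic growth of the secrecy rate with the array size. They restored it by hiding the pilot assignment. Wang, Huang, and Tsiftsis [6] randomized the pilots in order to estimate the eavesdropper's channel. Wu et al. [7] obtained logarithmic growth by using long blocks of uplink data together with a gap between the received powers. Recent cell-free studies, such as [8], evaluate particular transmission schemes.

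The closest results concern systems without secrecy constraints. Björnson, Hoydis, and Sanguinetti [9] proved that pilot contamination does not limit the rate when the correlation matrices are asymptotically linearly independent. Neumann, Wiese, Joham, and Utschick [10] reached the same conclusion with filters that are linear in the pilot observation. These are sufficient conditions, and they require a squared Frobenius separation proportional to the array size. The idea of separating two channels on one pilot in this way is theirs, and our precoders build on it.

On the converse side, Khisti and Wornell [11] found the secrecy capacity when both channels are known to the transmitter. Lin and Lin [12] treated i.i.d. fading with only statistical channel knowledge. To our knowledge, the capacity under a pilot contamination attack in correlated fading has not been characterized.

We keep the training protocol of [1] and obtain the following results.

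1. We determine the secrecy capacity of the attacked link within an explicit gap, for all numbers of BS and eavesdropper antennas (Theorem 1). The bounds meet asymptotically when the transmit power tends to zero while the capacity grows.
2. We obtain a necessary and sufficient condition for unbounded secrecy capacity, together with the growth rate (Corollary 1). It covers sublinear separations and eavesdroppers whose arrays grow.
3. For the full multi-cell multi-user system, we replace the saturating rate of [1, Theorem 2] by a rate of $\log N_t-O(1)$ for all users at once, where $N_t$ is the number of BS antennas. This holds under a linear independence condition and for fixed $N_e$ (Theorem 2).
4. For a single-antenna eavesdropper at fixed SNR, we find the capacity including its constant term (Theorem 3). The orthogonality theorem of [1] corresponds to a zero of the resulting formula for the cost of secrecy.

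Section II gives the model. Section III treats the multi-antenna eavesdropper and Section IV the single-antenna eavesdropper. Section V works out an example, and Section VI concludes. The proofs are in the appendices.

*Notation:* $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm. The covariance matrix of $\mathbf a$ is $\mathbf C_{\mathbf a}$. We write $\log=\log_2$ and $\log^+x=\max\{0,\log x\}$. All Gaussian variables are circularly symmetric.

## II. System Model

There are $L+1$ cells, each with an $N_t$-antenna BS and $K$ single-antenna users. The channel between user $k$ of cell $j$ and BS $l$ is $\mathbf h_{jk}^l\sim\mathcal{CN}(\mathbf 0,\mathbf R_{jk}^l)$. The channel between the eavesdropper and BS $l$ is
$$\mathbf H^l=(\mathbf S^l)^{1/2}\mathbf G^l(\mathbf T^l)^{1/2}\in\mathbb C^{N_t\times N_e},$$
where $\mathbf G^l$ has i.i.d. $\mathcal{CN}(0,1)$ entries. The channels are mutually independent, constant within a coherence block, and i.i.d. across blocks. As in [1], their statistics are known.

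### A. Uplink Training and Channel Estimation

All cells reuse $K$ orthogonal pilots. After correlation with pilot $k$ and normalization, BS $l$ observes
$$\mathbf y_{lk}=\sum_{j=0}^L\sqrt{\rho_{jk}}\,\mathbf h_{jk}^l+\mathbf H^l\mathbf p_k+\mathbf n_{lk},\qquad \mathbf n_{lk}\sim\mathcal{CN}(\mathbf 0,\mathbf I).\tag{1}$$
Here $\rho_{jk}$ is the pilot SNR, and the deterministic vector $\mathbf p_k\in\mathbb C^{N_e}$ describes the attack. In the notation of [1], $\rho_{jk}=\tau P_{jk}/N_0$ and $\mathbf p_m=\sqrt{\tau P_E/(N_eN_0)}\,\mathbf P_e\mathbf 1$, where user $m$ of cell $0$ is the target. Except in Section III-C, we follow [1] in taking $\mathbf p_k=\mathbf 0$ for $k\ne m$.

For the target link we drop the indices and write $\mathbf y,\mathbf h,\mathbf H,\mathbf R,\mathbf S,\mathbf T,\mathbf p,\rho$. The covariance of $\mathbf y$ is
$$\mathbf Q=\mathbf I+\sum_{j=0}^L\rho_{jm}\mathbf R_{jm}^0+(\mathbf p^H\mathbf T\mathbf p)\mathbf S .$$
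Write $\mathbf T\mathbf p=\nu\mathbf u$ with $\nu\ge0$ and $\|\mathbf u\|=1$, where $\mathbf u$ is arbitrary if $\nu=0$. Put $\mathbf f=\mathbf Q^{-1}\mathbf y\sim\mathcal{CN}(\mathbf 0,\mathbf Q^{-1})$. Since $E[(\mathbf H\mathbf a)(\mathbf H\mathbf b)^H]=(\mathbf b^H\mathbf T\mathbf a)\mathbf S$ for fixed $\mathbf a,\mathbf b$, we have
$$\hat{\mathbf h}=E[\mathbf h|\mathbf y]=\sqrt\rho\,\mathbf R\mathbf f,\qquad E[\mathbf H|\mathbf y]=\nu\,\mathbf S\mathbf f\mathbf u^H.\tag{2}$$
Thus the attack tells the BS something about $\mathbf H\mathbf u$. With $\boldsymbol\Pi=\mathbf I-\mathbf u\mathbf u^H$, the remaining part $\mathbf H\boldsymbol\Pi$ is uncorrelated with $\mathbf y$, and hence independent of it.

### B. Downlink Data Transmission

Let $\gamma$ be the downlink SNR. When BS $0$ alone transmits a vector $\mathbf x$, the target user and the eavesdropper receive
$$Y=\sqrt\gamma\,\mathbf h^H\mathbf x+n_B,\qquad \mathbf z=\sqrt\gamma\,\mathbf H^H\mathbf x+\mathbf n_E,\tag{3}$$
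with independent unit-variance white Gaussian noises. The users of the other cells still contaminate the pilot. Simultaneous downlink transmission by all BSs is treated in Section III-C.

Both receivers know the state $\mathcal S=(\mathbf y,\mathbf h,\mathbf H)$ of every block. A code of length $n$ maps a uniform message $\omega$, private randomness, and all pilot observations of BS $0$ to inputs $\mathbf x_1,\dots,\mathbf x_n$. Let $\mathbf y_i$ be the observation in the block containing symbol $i$. We require
$$\frac1n\sum_{i=1}^nE\big[\|\mathbf x_i\|^2\,\big|\,\mathbf y_i=\mathbf y\big]\le1\quad\text{for almost every }\mathbf y,\tag{4}$$
so that power is not transferred between fading states. The *secrecy capacity* $C_s$ is the supremum of the rates, per downlink symbol, at which both the error probability and $\frac1nI(\omega;\mathbf z^n,\mathcal S^n)$ can be made to vanish.

For achievability we use the wiretap coding theorem [13] in its standard form for Gaussian inputs. Let $\mathbf w,\mathbf v$ be functions of $\mathbf y$ with $\|\mathbf w\|^2+\|\mathbf v\|^2\le1$. Let $\mathbf x=\mathbf ws+\mathbf vs'$, where the data $s$ and the artificial noise (AN) $s'$ are independent $\mathcal{CN}(0,1)$ variables. Then $C_s\ge I(s;Y|\mathcal S)-I(s;\mathbf z|\mathcal S)$, that is,
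$$C_s\ge E\log\Big(1+\frac{\gamma|\mathbf h^H\mathbf w|^2}{1+\gamma|\mathbf h^H\mathbf v|^2}\Big)-E\log\Big(1+\gamma\mathbf w^H\mathbf H(\mathbf I+\gamma\mathbf H^H\mathbf v\mathbf v^H\mathbf H)^{-1}\mathbf H^H\mathbf w\Big).\tag{5}$$

## III. Secrecy Capacity Under the Pilot Contamination Attack

### A. Capacity Within a Constant Gap

Define
$$\alpha=\gamma\|\mathbf R\|,\qquad\beta=\gamma\|\mathbf S\|\,\|\mathbf T\|,\qquad t=\operatorname{tr}(\boldsymbol\Pi\mathbf T),\qquad\mathbf W=\mathbf I+\gamma t\mathbf S,$$
and
$$D=\gamma\rho\operatorname{tr}(\mathbf R\mathbf W^{-1}\mathbf R\mathbf Q^{-1})-\frac{\gamma^2\rho\nu^2\,|\operatorname{tr}(\mathbf S\mathbf W^{-1}\mathbf R\mathbf Q^{-1})|^2}{1+\gamma\nu^2\operatorname{tr}(\mathbf S\mathbf W^{-1}\mathbf S\mathbf Q^{-1})}.\tag{6}$$
The matrix $\mathbf W$ accounts for the part of the eavesdropper's array that the attack does not reveal. The second term of (6) is the cost of steering away from the part that it does reveal.

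**Theorem 1.** *For all $N_t$, $N_e$, correlation matrices, pilot powers, and attack vectors $\mathbf p$,*
$$\log^+\frac{D}{1+\alpha+\beta}\;\le\;C_s\;\le\;\log\big(1+\alpha+(1+\beta)D\big).\tag{7}$$
*In particular,*
$$|C_s-\log(1+D)|\le\log(2+\alpha+\beta).\tag{8}$$
*The lower bound is achieved by beamforming without AN.*

*Proof:* See Appendix B.

*Remark 1:* If $\alpha,\beta\to0$ and $D\to\infty$, then (7) gives $C_s=\log D+o(1)$. The capacity is therefore known asymptotically, for any number of eavesdropper antennas, when a growing array is used in part to reduce the transmit power.

*Remark 2:* The quantity $D$ has the same algebraic form as the optimal uplink signal-to-interference-plus-noise ratio (SINR) of the bilinear equalizer in [10]. Theorem 1 shows that it also bounds every downlink secrecy code. The converse starts, as in [11], by giving $\mathbf z$ to the user. The further step is to use the BS's own beamformer to build an estimate of $Y$ from $\mathbf z$.

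### B. Scaling Law

Let
$$\Delta^2=\min_{c\in\mathbb C}\|\mathbf R-c\mathbf S\|_F^2=\operatorname{tr}(\mathbf R^2)-\frac{(\operatorname{tr}\mathbf R\mathbf S)^2}{\operatorname{tr}(\mathbf S^2)}.$$

**Corollary 1.** *Consider a sequence of systems with $N_t\to\infty$ and fixed $\gamma,\rho>0$. Assume that:*

- *(a) $\|\mathbf R\|,\|\mathbf S\|,\|\mathbf T\|,\|\mathbf Q\|$ are bounded, and $\operatorname{tr}\mathbf T=N_e$;*
- *(b) $\nu$ and $\|\mathbf S\|_F^2/N_t$ are bounded away from zero;*
- *(c) either $N_e$ is bounded, or the smallest eigenvalue of $\mathbf S$ is bounded away from zero.*

*Then*
$$C_s=\log\Big(1+\frac{\Delta^2}{N_e}\Big)+O(1).\tag{9}$$
*Hence $C_s\to\infty$ if and only if $\Delta^2/N_e\to\infty$.*

*Proof:* See Appendix C.

*Remark 3:* Neither orthogonality nor low rank is needed, and $\Delta^2$ may grow much more slowly than $N_t$. As a variant of [9, Example 1], take $\mathbf R=\mathbf I$ and $\mathbf S=\operatorname{diag}(2\mathbf I_q,\mathbf I_{N_t-q})$ with $q\le N_t/2$. Then $\Delta^2=q(N_t-q)/(N_t+3q)$, so $C_s=\log(1+q/N_e)+O(1)$.

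*Remark 4:* The lower bound in (9) does not use (b). Thus, among attacks of bounded power, every attack with $\nu$ bounded away from zero is within a constant of the most harmful one.

### C. Multi-Cell Multi-User Design

Now let all BSs serve all of their users, and let the eavesdropper attack any of the pilots. BS $l$ sends $\mathbf x_l=K^{-1/2}\sum_k\mathbf w_{lk}s_{lk}$ with independent $\mathcal{CN}(0,1)$ symbols. We use the performance measure of [1]: users treat interference as noise, while the eavesdropper cancels every stream except the one under attack. The secrecy rate of user $k$ in cell $l$ is
$$\mathcal R_{lk}=\Big[E\log\Big(1+\frac{\frac\gamma K|(\mathbf h_{lk}^l)^H\mathbf w_{lk}|^2}{1+I_{lk}}\Big)-E\log\Big(1+\frac\gamma K\|(\mathbf H^l)^H\mathbf w_{lk}\|^2\Big)\Big]^+,$$
where $I_{lk}=\frac\gamma K\sum_{(j,k')\ne(l,k)}|(\mathbf h_{lk}^j)^H\mathbf w_{jk'}|^2$.

Let $\mathbf A_{lk}$ be the component of $\mathbf R_{lk}^l$ that is orthogonal, in the Frobenius inner product, to $\mathbf S^l$ and to all $\mathbf R_{jk}^l$ with $j\ne l$. This matrix is Hermitian. Put $\Delta_{lk}=\|\mathbf A_{lk}\|_F$ and
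$$\mathbf w_{lk}=\frac{\mathbf A_{lk}\mathbf y_{lk}}{\max\{\|\mathbf A_{lk}\mathbf y_{lk}\|,\Delta_{lk}\}},\tag{10}$$
with $\mathbf w_{lk}=\mathbf 0$ if $\Delta_{lk}=0$. This adapts the filters of [10] to the secrecy problem. It requires no cooperation between BSs and no knowledge of $\mathbf p_k$ or $\mathbf T^l$.

**Theorem 2.** *Suppose that $r$ bounds the spectral norms of all $\mathbf R_{jk}^l$ and $\mathbf S^l$, and that $\mu$ bounds those of all $\mathbf C_{\mathbf y_{lk}}$. With the precoders (10), all users simultaneously obtain*
$$\mathcal R_{lk}\ge\log\Big(1+\frac{\gamma\rho_{lk}\Delta_{lk}^2}{\mu(2K+\gamma r)}\Big)-\log\big(1+(L+1)\gamma r\mu\big)-\log\Big(1+\frac{\gamma r\mu\operatorname{tr}\mathbf T^l}{K}\Big).\tag{11}$$

*Proof:* See Appendix D.

*Remark 5:* Let $L,K,N_e,\gamma,r,\mu$ and the pilot SNRs be fixed, and let $\operatorname{tr}\mathbf T^l\le N_e$. If $\Delta_{lk}^2$ grows linearly in $N_t$, then (11) is $\log N_t-O(1)$. This is optimal up to a constant. Indeed, with unit power per BS in each block, the mean received signal power is at most $(L+1)^2\gamma rN_t$, even if the BSs cooperate.

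For $L=0$ we have $\Delta_{0m}=\Delta$. In the setting of Corollary 1 with fixed $K$ and bounded $r,\mu$, the target user is then within a constant of $C_s$ while the other users are also served.

## IV. The Single-Antenna Eavesdropper Case

Let $N_e=1$ and $\mathbf T=1$, so that $t=0$ and $\mathbf W=\mathbf I$. Write $\mathbf g=\mathbf H\mathbf u$ and $\hat{\mathbf g}=E[\mathbf g|\mathbf y]=\nu\mathbf S\mathbf f$. Define
$$\phi_B=E\|\hat{\mathbf h}\|^2=\rho\operatorname{tr}(\mathbf R^2\mathbf Q^{-1}),\qquad\phi_E=E\|\hat{\mathbf g}\|^2=\nu^2\operatorname{tr}(\mathbf S^2\mathbf Q^{-1}),$$
$$\phi=E[\hat{\mathbf g}^H\hat{\mathbf h}]=\nu\sqrt\rho\operatorname{tr}(\mathbf S\mathbf R\mathbf Q^{-1}).$$
Assume $\phi_B,\phi_E>0$, and put
$$\chi=\frac{|\phi|^2}{\phi_B\phi_E}\in[0,1],\qquad d_B=\gamma\phi_B(1-\chi),\qquad d_E=\gamma\phi_E(1-\chi),\qquad d=\min\{d_B,d_E\}.$$

**Theorem 3.** *If $d\ge4$, then*
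$$\big|C_s-\log\big(\gamma\phi_B(1-\chi)\big)\big|\le\frac{20(1+\alpha+\beta)}{\sqrt d}.\tag{12}$$
*Moreover, let $C_0$ be the capacity of the same link, with the same contaminated pilot, without the secrecy constraint. For bounded $\alpha,\beta$ and $d\to\infty$,*
$$C_0-C_s=-\log(1-\chi)+O(d^{-1/2}).\tag{13}$$

*Proof:* See Appendix E.

Under the assumptions of Corollary 1, $d$ is at least a constant times $\Delta^2$. Hence (12) gives the capacity up to $o(1)$ whenever the capacity tends to infinity.

*Remark 6:* The orthogonality condition of [1, Theorem 4] implies $\chi=0$. By (13), when $d\to\infty$, secrecy is asymptotically free if and only if $\chi\to0$. In all other cases (13) gives its cost.

*Remark 7:* The scheme behind (12) uses AN [14], but only a fraction $d^{-1/2}$ of the power goes to it. The AN is beamformed at the eavesdropper with the help of the eavesdropper's own pilot, so it enjoys an array gain.

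In MF-AN, by contrast, the AN is spread over $N_t-K$ dimensions and arrives with bounded power. Suppose the correlation matrices have bounded norms and $\chi\phi_E$ grows linearly in $N_t$. If $\varrho$ is the data power fraction, the SINRs in [1, Theorem 2] are $O(\varrho N_t)$ for the user and at least a constant times $\varrho N_t$ for the eavesdropper. That rate is therefore bounded for every power allocation.

## V. A Numerical Example

Take $L=0$, $K=N_e=1$, $\rho=\nu=1$, and
$$\mathbf R=\mathbf I,\qquad\mathbf S=\operatorname{diag}(3\mathbf I_{N_t/2},\mathbf I_{N_t/2}).$$
Then $\mathbf Q=\operatorname{diag}(5\mathbf I,3\mathbf I)$, and
$$\phi_B=\frac{4N_t}{15},\qquad\phi_E=\frac{16N_t}{15},\qquad\phi=\frac{7N_t}{15},\qquad\chi=\frac{49}{64}.$$

The NS design does not apply, because $\mathbf S$ is invertible. For MF-AN with data power fraction $\varrho$, the SINRs of the user and the eavesdropper in [1, Theorem 2] are, to leading order,
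$$\frac{16\varrho\gamma N_t}{60+44(1-\varrho)\gamma}\qquad\text{and}\qquad\frac{49\varrho\gamma N_t}{60+71(1-\varrho)\gamma}.$$
Their ratio is at most $\frac{16}{49}\cdot\frac{71}{44}<0.53$. The asymptotic MF-AN secrecy rate is thus zero for every SNR and every power allocation.

For every fixed $\gamma$, however, Theorem 3 gives
$$C_s=\log\frac{\gamma N_t}{16}+O(N_t^{-1/2}).$$
Secrecy costs only $\log(64/15)\approx2.09$ bits per symbol.

## VI. Conclusions

We have determined the secrecy capacity of a pilot-contaminated massive MIMO link within a gap that is uniform in the numbers of antennas and in the attack power. Its growth is governed by the distance between two correlation matrices. For a single-antenna eavesdropper, and for any eavesdropper when the transmit power vanishes, we have also found the constant term of the growing capacity.

Three questions remain open: the constant term for $N_e\ge2$ at fixed SNR, a gap that is uniform in the SNR, and the multi-cell capacity region when the $\Delta_{lk}^2$ grow sublinearly.

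## Appendix A: Two Lemmas

**Lemma 1.** *If $\mathbf a,\mathbf b$ are jointly Gaussian with zero mean, then*
$$\operatorname{Var}(\mathbf a^H\mathbf b)=\operatorname{tr}(\mathbf C_{\mathbf a}\mathbf C_{\mathbf b})\le\|\mathbf C_{\mathbf a}\|\,E\|\mathbf b\|^2.$$

*Proof:* The Gaussian fourth-moment formula gives
$$E[a_i^*b_ia_jb_j^*]=E[a_i^*b_i]E[a_jb_j^*]+E[a_ja_i^*]E[b_ib_j^*].$$
Sum over $i$ and $j$. ∎

The first inequality of the next lemma is a form of the worst-case noise bound [15].

**Lemma 2.** *Let $X$ be a square-integrable complex random variable, and let $M>0$ be an integrable random variable. Put $\Gamma=|X|^2/M$ and $\bar\Gamma=|EX|^2/(EM+\operatorname{Var}X)$. Then*
$$E\log(1+\Gamma)\ge\log(1+\bar\Gamma),\qquad E\log^+\Gamma\ge\log^+\bar\Gamma.$$

*Proof:* We have $(1+\Gamma)^{-1}=\min_{\eta\in\mathbb C}\{|1-\eta X|^2+|\eta|^2M\}$. Inserting the constant $\eta=(EX)^*/(EM+E|X|^2)$ and taking expectations gives $E(1+\Gamma)^{-1}\le(1+\bar\Gamma)^{-1}$.

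The functions $-\log x$ and $\log^+(1/x-1)$ are nonincreasing and convex on $(0,1]$. For the latter, the second derivative on $(0,1/2)$ is a positive multiple of $x^{-2}-(1-x)^{-2}$, and the function vanishes on $[1/2,1]$. Jensen's inequality gives both claims. ∎

## Appendix B: Proof of Theorem 1

*1) A variational form of $D$.* Define the inner product $\langle\mathbf A,\mathbf B\rangle=\operatorname{tr}(\mathbf A^H\mathbf W^{-1}\mathbf B\mathbf Q^{-1})$. For $\theta\in\mathbb C$, put
$$\bar{\mathbf R}=\sqrt{\gamma\rho}\,\mathbf R,\qquad\bar{\mathbf S}=\sqrt\gamma\,\nu\mathbf S,\qquad\mathbf F_\theta=\bar{\mathbf R}-\theta\bar{\mathbf S},\qquad\mathbf w_\theta=\mathbf W^{-1}\mathbf F_\theta\mathbf f.$$
Completing the square in $\theta$ shows that
$$D=\min_\theta\big\{\langle\mathbf F_\theta,\mathbf F_\theta\rangle+|\theta|^2\big\},\tag{14}$$
with minimizer $\theta_0=\langle\bar{\mathbf S},\bar{\mathbf R}\rangle/(1+\langle\bar{\mathbf S},\bar{\mathbf S}\rangle)$. Direct substitution gives
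$$\langle\bar{\mathbf S},\mathbf F_{\theta_0}\rangle=\theta_0,\qquad\langle\bar{\mathbf R},\mathbf F_{\theta_0}\rangle=D.\tag{15}$$
Since $E[\mathbf f\mathbf f^H]=\mathbf Q^{-1}$, we also have
$$E\|\mathbf w_\theta\|^2+\gamma t\,E[\mathbf w_\theta^H\mathbf S\mathbf w_\theta]=E[\mathbf w_\theta^H\mathbf W\mathbf w_\theta]=\langle\mathbf F_\theta,\mathbf F_\theta\rangle.\tag{16}$$

*2) Achievability.* Assume $D>0$, since otherwise there is nothing to prove. By (15), $\mathbf F_{\theta_0}\ne\mathbf 0$, so $\mathbf w_0:=\mathbf w_{\theta_0}$ is nonzero almost surely. Define the following functions of $\mathbf y$:
$$X=\sqrt\gamma\,\hat{\mathbf h}^H\mathbf w_0,\qquad M=\|\mathbf w_0\|^2+\gamma E\big[\|\mathbf H^H\mathbf w_0\|^2\,\big|\,\mathbf y\big].$$
In (5), take $\mathbf v=\mathbf 0$. Take $\mathbf w=\mathbf w_0/\|\mathbf w_0\|$ if $|X|^2>M$, and $\mathbf w=\mathbf 0$ otherwise.

Fix $\mathbf y$ with $|X|^2>M$. Then $\mathbf h^H\mathbf w$ is $\hat{\mathbf h}^H\mathbf w$ plus a zero-mean circularly symmetric variable. Since $\log|\cdot|$ is subharmonic,
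$$E[\log(1+\gamma|\mathbf h^H\mathbf w|^2)\,|\,\mathbf y]\ge\log\big(|X|^2/\|\mathbf w_0\|^2\big).$$
By Jensen's inequality,
$$E[\log(1+\gamma\|\mathbf H^H\mathbf w\|^2)\,|\,\mathbf y]\le\log\big(M/\|\mathbf w_0\|^2\big).$$
Subtracting and averaging over $\mathbf y$ gives $C_s\ge E\log^+(|X|^2/M)$.

By (2) and (15), $EX=D$. By (16), $E\|\mathbf w_0\|^2\le D$. Lemma 1 and $\mathbf C_{\hat{\mathbf h}}\preceq\mathbf R$ then give $\operatorname{Var}X\le\alpha D$.

Again by (2) and (15), $\sqrt\gamma\,E[\mathbf H^H\mathbf w_0]=\theta_0\mathbf u$. Applying Lemma 1 to each column of $\mathbf H$ yields
$$\gamma E\|\mathbf H^H\mathbf w_0\|^2=|\theta_0|^2+\gamma\operatorname{tr}(\mathbf T)\,E[\mathbf w_0^H\mathbf S\mathbf w_0].$$
Since $\operatorname{tr}\mathbf T\le t+\|\mathbf T\|$, (14) and (16) give
$$EM\le D+\beta E\|\mathbf w_0\|^2\le(1+\beta)D.$$
Lemma 2 now proves the lower bound in (7).

*3) Converse: reduction to an estimation problem.* Consider any sequence of reliable and secret codes of rate $\mathcal R$. Fano's inequality and the secrecy constraint give
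$$n\mathcal R\le I(\omega;Y^n|\mathbf z^n,\mathcal S^n)+o(n)\le I(\mathbf x^n;Y^n|\mathbf z^n,\mathcal S^n)+o(n).$$
In terms of differential entropy, the last mutual information is at most $\sum_i[\mathsf h(Y_i|\mathbf z_i,\mathcal S_i)-\log\pi e]$.

Let $\mathbf a\in\mathbb C^{N_e}$ be any function of the state. The Gaussian maximum entropy bound and concavity of the logarithm give
$$\mathcal R\le\log\Big(\frac1n\sum_iE|Y_i-\mathbf a_i^H\mathbf z_i|^2\Big)+o(1).$$
With $\mathbf e=\mathbf h-\mathbf H\mathbf a$, we have $Y-\mathbf a^H\mathbf z=\sqrt\gamma\,\mathbf e^H\mathbf x+n_B-\mathbf a^H\mathbf n_E$.

The blocks are independent, and the observations on the other pilots are independent of the states. Hence $\mathbf x_i$ and $(\mathbf h_i,\mathbf H_i)$ are conditionally independent given $\mathbf y_i$. Using (4), we obtain
$$C_s\le\log\Big(1+E\|\mathbf a\|^2+\gamma E\big\|E[\mathbf e\mathbf e^H|\mathbf y]\big\|\Big).\tag{17}$$

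*4) Converse: choice of the estimator.* Fix $\theta$ and take
$$\mathbf a=\theta\mathbf u+\boldsymbol\Pi\mathbf H^H\mathbf b,\qquad\mathbf b=\sqrt\gamma\,\mathbf w_\theta.$$
Put $\kappa=|\theta|^2+t\,\mathbf b^H\mathbf S\mathbf b$. The matrix $\mathbf H\boldsymbol\Pi$ is independent of $\mathbf y$, and $E[\mathbf H\boldsymbol\Pi\mathbf H^H]=t\mathbf S$. Hence $E[\|\mathbf a\|^2|\mathbf y]=\kappa$. By (2),
$$\sqrt\gamma\,E[\mathbf e|\mathbf y]=\mathbf F_\theta\mathbf f-\gamma t\mathbf S\mathbf w_\theta=\mathbf w_\theta.$$

Write $\mathbf e-E[\mathbf e|\mathbf y]=\mathbf e_1-\mathbf e_2$, where
$$\mathbf e_1=\mathbf h-\theta\mathbf H\mathbf u-E[\mathbf h-\theta\mathbf H\mathbf u|\mathbf y],\qquad\mathbf e_2=(\mathbf H\boldsymbol\Pi\mathbf H^H-t\mathbf S)\mathbf b.$$
Given $\mathbf y$, the vector $\mathbf e_1$ is an odd function and $\mathbf e_2$ is an even function of the centered Gaussian pair $(\mathbf h,\mathbf H)-E[(\mathbf h,\mathbf H)|\mathbf y]$. They are therefore conditionally uncorrelated.

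Conditioning reduces a Gaussian covariance, so
$$E[\mathbf e_1\mathbf e_1^H|\mathbf y]\preceq\mathbf R+|\theta|^2\|\mathbf T\|\,\mathbf S.$$
Next, $\mathbf H\boldsymbol\Pi\mathbf H^H$ is distributed as $\sum_j\lambda_j\mathbf g_j\mathbf g_j^H$. Here the $\mathbf g_j$ are independent $\mathcal{CN}(\mathbf 0,\mathbf S)$ vectors, and the $\lambda_j$ are the eigenvalues of $\mathbf T^{1/2}\boldsymbol\Pi\mathbf T^{1/2}$. These lie in $[0,\|\mathbf T\|]$ and sum to $t$. For fixed $\mathbf c$ and $\mathbf b$, Lemma 1 gives $\operatorname{Var}(\mathbf c^H\mathbf g_j\mathbf g_j^H\mathbf b)=(\mathbf c^H\mathbf S\mathbf c)(\mathbf b^H\mathbf S\mathbf b)$. Thus
$$E[\mathbf e_2\mathbf e_2^H|\mathbf y]=\Big(\sum_j\lambda_j^2\Big)(\mathbf b^H\mathbf S\mathbf b)\,\mathbf S\preceq\|\mathbf T\|\,t\,(\mathbf b^H\mathbf S\mathbf b)\,\mathbf S.$$

Altogether, $\gamma\|E[\mathbf e\mathbf e^H|\mathbf y]\|\le\|\mathbf w_\theta\|^2+\alpha+\beta\kappa$. Substituting in (17), we get, for every $\theta$,
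$$C_s\le\log\Big(1+\alpha+E\|\mathbf w_\theta\|^2+(1+\beta)\big(|\theta|^2+\gamma t\,E[\mathbf w_\theta^H\mathbf S\mathbf w_\theta]\big)\Big).\tag{18}$$
At $\theta=\theta_0$, (14) and (16) give the upper bound in (7).

Finally, put $\sigma=1+\alpha+\beta$. Then $1+\alpha+(1+\beta)D\le\sigma(1+D)$ and $\max\{1,D/\sigma\}\ge(1+D)/(1+\sigma)$. This proves (8). ∎

## Appendix C: Proof of Corollary 1

We have $\max\{0,N_e-\|\mathbf T\|\}\le t\le N_e$. By (a) and (c), there are constants $c_1,c_2>0$ with $c_1N_e\mathbf I\preceq\mathbf W\preceq c_2N_e\mathbf I$. Also $\mathbf I\preceq\mathbf Q\preceq\|\mathbf Q\|\mathbf I$. Hence $\langle\mathbf A,\mathbf A\rangle$ lies between two positive constant multiples of $\|\mathbf A\|_F^2/N_e$.

For every $\theta$, $\|\mathbf F_\theta\|_F^2\ge\gamma\rho\Delta^2$. So (14) gives $D\ge c_3\Delta^2/N_e$ for a constant $c_3>0$.

Equality $\|\mathbf F_\theta\|_F^2=\gamma\rho\Delta^2$ holds at $\theta=\sqrt\rho\operatorname{tr}(\mathbf R\mathbf S)/(\nu\|\mathbf S\|_F^2)$. This value satisfies $|\theta|\le\sqrt\rho\,\|\mathbf R\|_F/(\nu\|\mathbf S\|_F)$, which is bounded by (a) and (b). So $D\le c_4(1+\Delta^2/N_e)$ for a constant $c_4$.

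Since $\alpha$ and $\beta$ are bounded, (8) gives (9). ∎

## Appendix D: Proof of Theorem 2

Fix $(l,k)$ with $\Delta_{lk}>0$, and write $\mathbf q=\mathbf A_{lk}\mathbf y_{lk}$. Then $E\|\mathbf q\|^2\le\mu\Delta_{lk}^2$.

Let $\mathbf g$ be a column of $\mathbf H^l$, or the channel from BS $l$ to a user other than $(l,k)$. By (1), $E[\mathbf y_{lk}\mathbf g^H]$ is a multiple, possibly zero, of $\mathbf S^l$ or of some $\mathbf R_{jk}^l$ with $j\ne l$. Therefore
$$E[\mathbf g^H\mathbf q]=\operatorname{tr}\big(\mathbf A_{lk}E[\mathbf y_{lk}\mathbf g^H]\big)=0.$$
By (10) and Lemma 1,
$$E|\mathbf g^H\mathbf w_{lk}|^2\le E|\mathbf g^H\mathbf q|^2/\Delta_{lk}^2\le\mu\|\mathbf C_{\mathbf g}\|.$$
This bound is trivial when $\Delta_{lk}=0$, so it holds for every stream. Summing it over streams and over columns gives
$$EI_{lk}\le(L+1)\gamma r\mu,\qquad E\|(\mathbf H^l)^H\mathbf w_{lk}\|^2\le r\mu\operatorname{tr}\mathbf T^l.\tag{19}$$

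For the desired signal, put $X=\sqrt{\gamma/K}\,(\mathbf h_{lk}^l)^H\mathbf q$ and $M=\max\{\|\mathbf q\|^2,\Delta_{lk}^2\}$. We have $\operatorname{tr}(\mathbf A_{lk}\mathbf R_{lk}^l)=\Delta_{lk}^2$ and $\mu\ge1$. Hence
$$EX=\sqrt{\gamma\rho_{lk}/K}\,\Delta_{lk}^2,\qquad\operatorname{Var}X\le\gamma r\mu\Delta_{lk}^2/K,\qquad EM\le2\mu\Delta_{lk}^2.$$

The user's rate is at least $E\log(1+|X|^2/M)-E\log(1+I_{lk})$. Apply Lemma 2 to the first term. Apply Jensen's inequality and (19) to the second term and to the eavesdropper's rate. This gives (11). If $\Delta_{lk}=0$, the right side of (11) is nonpositive, so the claim holds as well. ∎

## Appendix E: Proof of Theorem 3

Rates in this appendix are in nats.

*1) Converse.* Use (18) with $t=0$ and $\theta=\phi/\phi_E$. Then $E\|\mathbf w_\theta\|^2=d_B$ and $|\theta|^2\le\phi_B/\phi_E=d_B/d_E$. Hence
$$C_s\le\ln\Big(1+\alpha+d_B+(1+\beta)\frac{d_B}{d_E}\Big)\le\ln d_B+\frac{2+\alpha+\beta}{d}.\tag{20}$$

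*2) The two beams.* Define
$$\mathbf q_B=\sqrt\gamma\Big(\hat{\mathbf h}-\frac{\phi}{\phi_E}\hat{\mathbf g}\Big),\qquad\mathbf q_E=\sqrt\gamma\Big(\hat{\mathbf g}-\frac{\phi^*}{\phi_B}\hat{\mathbf h}\Big).$$
Then $E\|\mathbf q_i\|^2=d_i$ for $i\in\{B,E\}$, and $E[\mathbf g^H\mathbf q_B]=E[\mathbf h^H\mathbf q_E]=0$. Put $X_B=\sqrt\gamma\,\mathbf h^H\mathbf q_B$ and $X_E=\sqrt\gamma\,\mathbf g^H\mathbf q_E$. Direct calculation and Lemma 1 give
$$EX_i=d_i,\qquad\operatorname{Var}X_B\le\alpha d_B,\qquad\operatorname{Var}X_E\le\beta d_E.\tag{21}$$

Let $\zeta=(\alpha+\beta)/d$. The vector $\mathbf q_B$ is the conditional mean of $\sqrt\gamma(\mathbf h-(\phi/\phi_E)\mathbf g)$ given $\mathbf y$. Therefore $\|\mathbf C_{\mathbf q_B}\|\le\alpha+\beta d_B/d_E\le\zeta d_B$. In the same way, $\|\mathbf C_{\mathbf q_E}\|\le\zeta d_E$. By Lemma 1,
$$\operatorname{Var}\|\mathbf q_i\|^2\le\zeta d_i^2.\tag{22}$$

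Let $M_i=\max\{\|\mathbf q_i\|^2,d_i\}$ and $\epsilon=d^{-1/2}\le1/2$. In (5), take
$$\mathbf w=\sqrt{(1-\epsilon)/M_B}\;\mathbf q_B,\qquad\mathbf v=\sqrt{\epsilon/M_E}\;\mathbf q_E.$$
Since $M_i\ge d_i$, Lemma 1 gives
$$\gamma E|\mathbf g^H\mathbf w|^2\le\beta,\qquad\gamma E|\mathbf h^H\mathbf v|^2\le\epsilon\alpha.\tag{23}$$

*3) The user's rate.* By (23) and $M_B\ge d_B$, the first term of (5) is at least
$$E\ln\Big(1+\frac{|X_B|^2}{d_B}\Big)+\ln(1-\epsilon)-E\ln\frac{M_B}{d_B}-\epsilon\alpha.$$
Here $\ln(1-\epsilon)\ge-2\epsilon$. By (22), $E\ln(M_B/d_B)\le E\big|\|\mathbf q_B\|^2/d_B-1\big|\le\sqrt\zeta$.

Put $\xi=X_B/d_B-1$, so that $E|\xi|^2\le\alpha/d_B$ by (21). Pointwise,
$$\ln(1+d_B|1+\xi|^2)\ge\mathbf 1\{|\xi|\le\tfrac12\}\ln d_B-4|\xi|.$$
Chebyshev's inequality gives $\Pr(|\xi|>1/2)\le4\alpha/d_B$, and $\ln d_B\le\sqrt{d_B}$. The user's rate is therefore at least
$$\ln d_B-\big(2+5\alpha+4\sqrt\alpha+\sqrt{\alpha+\beta}\big)d^{-1/2}.\tag{24}$$

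*4) The eavesdropper's rate.* The second term of (5) is $E\ln(1+\Lambda/(1+J))$, where $\Lambda=\gamma|\mathbf g^H\mathbf w|^2$ and $J=\epsilon|X_E|^2/M_E$. Let $\mathcal B$ be the event that $|X_E|<d_E/2$ or $M_E>2d_E$. By (21) and (22), $\Pr(\mathcal B)\le4\beta/d_E+\zeta\le5\zeta$.

Outside $\mathcal B$, we have $J\ge\epsilon d_E/8\ge\sqrt d/8$. On $\mathcal B$, we use $\ln(1+\Lambda)\le\sqrt\Lambda$ and the Cauchy–Schwarz inequality. With (23), the eavesdropper's rate is at most
$$8\beta d^{-1/2}+\sqrt{5\zeta\beta}\le\big(8\beta+\sqrt5(\alpha+\beta)\big)d^{-1/2}.\tag{25}$$

*5) Conclusion.* Subtracting (25) from (24) and using $\sqrt x\le(1+x)/2$, we get
$$C_s\ge\ln d_B-13(1+\alpha+\beta)d^{-1/2}.$$
Together with (20) and $13\log_2e<20$, this proves (12).

Without secrecy, the argument leading to (17), with $\mathbf z$ omitted and $\mathbf a=\mathbf 0$, gives $C_0\le\ln(1+\alpha+\gamma\phi_B)$. Step 3, with $\epsilon=0$ and with $(\mathbf q_B,d_B)$ replaced by $(\sqrt\gamma\,\hat{\mathbf h},\gamma\phi_B)$, gives $C_0\ge\ln(\gamma\phi_B)-O(d^{-1/2})$. Combining these bounds with (12) proves (13). ∎
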